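# A Short Derivation of the Polaron Dynamics of an Impurity in a Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang and Pickl showed that an impurity in a dense three-dimensional ideal Fermi gas evolves, up to a norm error of order $k_F^{-1/5}$, under a Fröhlich-type Hamiltonian built from collective particle-hole pairs. We give a short, self-contained proof. Each of the two evolutions is written in its own interaction picture, so the difference between the fermionic and the bosonized kinetic energy never has to be estimated. No lower bound on the number of pairs in a patch is needed. The argument also allows weaker couplings and replaces the exponential growth of the error in time by polynomial growth.

## 1 Introduction

A particle moving through a quantum medium excites it, and the particle together with its cloud of excitations is called a polaron. In Fröhlich's model [5] the excitations form a Bose field coupled linearly to the particle. In a Fermi gas the role of this field is played by particle-hole pairs near the Fermi surface.

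There are regimes in which an impurity decouples from a dense Fermi gas [7, 8]. Hoang and Pickl [6] treated a regime in which it does not: three dimensions, couplings up to order one, and times comparable to the inverse Fermi momentum. Their main theorem, [6, Theorem 3.1], approximates the microscopic evolution by that of a Fröhlich-type Hamiltonian. The field operators are the collective pair operators of Benedikter, Nam, Porta, Schlein and Seiringer [1, 2, 3]. This article gives a new proof of that theorem. The further approximation by coherent states in [6, Section 3.2] is a separate result, which we do not treat.

The difficulty is that the fermionic kinetic energy $\mathbb H_0$ and its bosonized version $\mathbb D_B$ are not close as operators. As observed in [2], they do have nearly the same commutators with pair operators. The proof in [6], the only one we know of, exploits this as in [3, Lemma 5.1], by propagating a bound on $\|(\mathbb H_0-\mathbb D_B)\psi_t\|$ along the effective evolution. It requires the quartic commutator $[\mathbb H_0,\mathbb D_B]$ and the fourth moment of the number operator. It also requires approximate canonical commutation relations, which rest on the lattice point asymptotics of [1, Proposition 3.1].

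Two observations remove these steps.

1. The unitary $e^{is\mathbb H_0}e^{-is\mathbb D_B}$ fixes the initial state. Inserting it into Duhamel's formula leaves both endpoints unchanged and cancels both kinetic energies from the derivative. It remains to compare two free evolutions of the interaction.
2. The individual modes need not be almost bosonic. The coupling to a mode cancels its normalization, and the normalization inside $\mathbb D_B$ turns a sum of contractions into an average. The triangle inequality then suffices, even for a patch containing a single pair.

The interaction picture is a textbook tool. The patches, the commutator identities and the elementary bounds in Appendix A go back to [1, 2, 3], and we prove them in the crude form needed here. The second observation is related in spirit to the work of Christiansen, Hainzl and Nam [4], where pairs are bosonic only on average.

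### 1.1 The microscopic model

Let $\Lambda=\mathbb R^3/(2\pi\mathbb Z)^3$. For $k_F\ge2$ put
$$B_F=\{p\in\mathbb Z^3:|p|\le k_F\},\qquad N=|B_F|,$$
so that $N$ is comparable to $k_F^3$. On $L^2(\Lambda,dy)\otimes\mathcal H_N^-$, with $\mathcal H_N^-=L^2(\Lambda)^{\wedge N}$, consider
$$\mathbb H=h_0-\sum_{i=1}^N\Delta_{x_i}+\lambda\sum_{i=1}^NV(x_i-y),\qquad h_0=-\beta\Delta_y,$$
where $\beta,\lambda>0$. The potential $V(x)=\sum_k\hat V(k)e^{ik\cdot x}$ is real and $\hat V$ has finite support. We set $S=\operatorname{supp}\hat V\setminus\{0\}$ and fix $r\ge1$, depending only on $V$, with $|k|\le r$ on $S$.

The initial state is $\phi\otimes\Omega_0$. Here $\phi\in L^2(\Lambda)$ is any unit vector and $\Omega_0$ is the Slater determinant of the plane waves with momenta in $B_F$. Constants $C$ depend only on $V$ and may change from line to line.

### 1.2 Relevant parameters and time scales

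- The mass ratio $\beta$ is arbitrary and enters no estimate.
- We obtain the rate $k_F^{-1/5}$ for all $\lambda\ge k_F^{-4/15}$. This contains the range $[k_F^{-1/6},1]$ of [6].
- The natural time variable is $\tau=\lambda k_Ft$. Our error tends to zero for $\tau=o(k_F^{1/20})$, whereas an exponential bound requires $\tau=\mathcal O(\log k_F)$.

## 2 Preliminaries

**Second quantization.** We embed $\mathcal H_N^-$ in the fermionic Fock space, with vacuum $\Omega$ and creation and annihilation operators $a_p^*,a_p$, $p\in\mathbb Z^3$. These satisfy the canonical anticommutation relations (CAR) and have norm one. For $B\subset\mathbb Z^3$ let $\mathcal N_B=\sum_{p\in B}a_p^*a_p$, and let $\mathcal N=\mathcal N_{\mathbb Z^3}$. We write $\mathrm d\Gamma(A)=\sum_{p,q}A_{pq}a_p^*a_q$. On the $N$-particle sector,
$$\mathbb H=h_0+\sum_p|p|^2a_p^*a_p+\lambda N\hat V(0)+\sum_{k\in S}g_k\sum_pa_p^*a_{p-k},\qquad g_k=\lambda\hat V(k)e^{-ik\cdot y}.$$
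Note that $\overline{g_k}=g_{-k}$ and $|g_k|\le C\lambda$.

**Particle-hole transformation.** Let $R$ be the unitary with $R\Omega=\Omega_0$ such that $R^*a_p^*R$ equals $a_p$ for $p\in B_F$ and $a_p^*$ otherwise. For $k\in S$ and $f\in\ell^2(L_k)$ define
$$L_k=\{p\in B_F^c:p-k\in B_F\},\qquad b^*(k,f)=\sum_{p\in L_k}f(p)\,a_p^*a_{p-k}^*,$$
and let $b(k,f)$ be the adjoint. Sorting the terms $a_p^*a_{p-k}$ according to whether $p$ and $p-k$ lie in $B_F$ gives
$$R^*\mathbb HR=E_N^{\rm pw}+h_0+\mathbb H_0+\mathbb W,\tag{2.1}$$
where
$$E_N^{\rm pw}=\sum_{p\in B_F}|p|^2+\lambda N\hat V(0),\qquad \mathbb H_0=\sum_{p\in B_F^c}|p|^2a_p^*a_p-\sum_{p\in B_F}|p|^2a_p^*a_p,$$
$$\mathbb W=\sum_{k\in S}\big(g_kb^*(k,1)+\text{h.c.}\big)+\sum_{k\in S}g_k\,\mathrm d\Gamma(A_k),$$
$$\mathrm d\Gamma(A_k)=\sum_{p,\,p-k\in B_F^c}a_p^*a_{p-k}-\sum_{p,\,p-k\in B_F}a_{p-k}^*a_p.$$
Each row and column of $A_k$ has at most one nonzero entry, equal to $\pm1$, so $\|A_k\|\le1$.

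From now on we work on $L^2(\Lambda)\otimes R^*\mathcal H_N^-$, the space of states with equally many particles and holes. There $\mathcal N\le2N$, so $\mathcal N$ and $\mathbb W$ are bounded.

**Pair operators and patch decomposition.** We recall the construction of [1] used in [6]. Let $M$ be even, with $2\le M\le N^{2/3}$. The sphere of radius $k_F$ is cut along parallels and meridians into $M$ cells of diameter and perimeter at most $Ck_FM^{-1/2}$. Let $k_F\omega_\alpha$, with $|\omega_\alpha|=1$, be their centers, and let $\gamma$ be the union of their boundaries.

From the shell $\{p\in\mathbb Z^3:||p|-k_F|\le r\}$ one removes corridors, which lie within distance $C$ of $\gamma$. The patch $B_\alpha$ consists of the remaining points whose radial projection lies in cell $\alpha$. We use only two properties.

- **(P1)** The patches are disjoint, and $|p-k_F\omega_\alpha|\le Ck_FM^{-1/2}$ for $p\in B_\alpha$.
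- **(P2)** If $p\in L_k$ and no patch contains both $p$ and $p-k$, then $\operatorname{dist}(p,\gamma)\le C$.

Property (P1) holds because $r\le Ck_FM^{-1/2}$. For (P2), note that $p$ and $p-k$ both lie in the shell. Either one of them is in a corridor, or their projections, which are at most $3r$ apart, lie in different cells. For bounded $k_F$, any disjoint subsets of the shell have both properties once $C$ is enlarged.

Fix $\delta>0$. For $j=(k,\alpha)$ with $k\in S$, let
$$L_j=\{p\in L_k:\ p,\,p-k\in B_\alpha\},\qquad n_j=|L_j|^{1/2}.$$
The set of modes is
$$J=\{j=(k,\alpha):\ k\cdot\omega_\alpha\ge N^{-\delta},\ L_j\neq\emptyset\}.$$
For $j=(k,\alpha)\in J$ define
$$b_j^*=b^*(k,\mathbf 1_{L_j}),\qquad c_j^*=n_j^{-1}b_j^*,\qquad \epsilon_j=2k_F\,k\cdot\omega_\alpha,\qquad g_j=g_k.$$
Finally, let $L_k'=L_k\setminus\bigcup_{\alpha:(k,\alpha)\in J}L_{(k,\alpha)}$ label the pairs that belong to no mode, and put
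$$\rho=M^{-1/2}+M^{1/2}k_F^{-1}.$$

## 3 Main result

The effective Hamiltonian is
$$\mathbb H^{\rm eff}=E_N^{\rm pw}+h_0+\mathbb D_B+\Phi,\tag{3.1}$$
where
$$\mathbb D_B=\sum_{j\in J}\epsilon_jc_j^*c_j,\qquad \Phi=X+X^*,\qquad X=\sum_{j\in J}g_jn_jc_j^*=\sum_{j\in J}g_jb_j^*.$$
It is a bounded symmetric perturbation of $h_0$, hence self-adjoint.

**Theorem 3.1 (Effective time evolution).** *There is a constant $C$, depending only on $V$, such that the following holds for all $k_F\ge2$, all $\beta,\lambda>0$, all $M,\delta$ as above and all $t\ge0$. If $\psi=\phi\otimes\Omega$ with $\|\phi\|=1$, and $\tau=\lambda k_Ft$, then*
$$\|R^*e^{-i\mathbb Ht}R\psi-e^{-i\mathbb H^{\rm eff}t}\psi\|\le C\tau(1+\tau)^2\Big((N^{-\delta}+\rho)^{1/2}+\rho k_Ft\Big).\tag{3.2}$$
*In particular, for $M=N^{16/45}$ (rounded to an even integer), $\delta=2/15$ and $\lambda\ge k_F^{-4/15}$,*
$$\|R^*e^{-i\mathbb Ht}R\psi-e^{-i\mathbb H^{\rm eff}t}\psi\|\le C\tau(1+\tau)^3k_F^{-1/5}\le C\big(e^{4\lambda k_Ft}-1\big)k_F^{-1/5}.\tag{3.3}$$

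The last bound is the conclusion of [6, Theorem 3.1]. There it is also assumed that $\hat V$ is even and nonnegative and that $k_F^{-1/6}\le\lambda\le1$.

**Remark 3.2 (Conventions).** In [6], $k$ runs over one half $\Gamma$ of $S$. The operator $c_\alpha^*(k)$ with $\alpha\in\mathcal I_k^\pm$ used there is our $c^*_{(\pm k,\alpha)}$. The opposite sign in the exponent of $g_k$ there amounts to the reflection $y\mapsto-y$.

Two formulas of [6] have to be read as we have written them. The energy $E_N^{\rm pw}$ of the Fermi ball includes $\lambda N\hat V(0)$, and a mode of momentum $-k$ carries the phase belonging to $-k$. The proof in [6] uses both readings, and the statement forces them. Indeed, dividing the bound by $t$ and letting $t\to0$ gives $\|(R^*\mathbb HR-\mathbb H^{\rm eff})\psi\|\le C\lambda k_F^{4/5}$ for smooth $\phi$. The other readings would leave terms of order $\lambda N\hat V(0)$ and $\lambda k_F$, respectively.

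## 4 Proof of Theorem 3.1

By density we may assume $\phi\in H^2(\Lambda)$. We drop the constant $E_N^{\rm pw}$ from both (2.1) and (3.1), and write $\psi_t=e^{-i\mathbb H^{\rm eff}t}\psi$.

Let $\mathcal F_{\rm sh}\subset R^*\mathcal H_N^-$ be the finite-dimensional subspace in which only momenta of the shell are occupied. It is invariant under $\mathbb H_0$, $b_j$ and $b_j^*$. Hence $\psi_t$ stays in $H^2(\Lambda)\otimes\mathcal F_{\rm sh}$. This space is preserved by $e^{is\mathbb H_0}$ and $e^{is\mathbb D_B}$ and lies in the domain of both Hamiltonians, which justifies the differentiations below.

We first bound the number of excitations.

**Proposition 4.1 (Number of excitations).** *For $t\ge0$,*
$$\|(\mathcal N+2)\psi_t\|\le C(1+\lambda k_Ft)^2.$$

*Proof.* Let $u(t)$ denote the left side. Since $[\mathcal N,\mathbb H^{\rm eff}]=2(X-X^*)$,
$$uu'=\operatorname{Re}\big\langle(\mathcal N+2)\psi_t,\,-2i(X-X^*)\psi_t\big\rangle.$$
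We have $X=\sum_kg_kb^*(k,\mathbf 1_{L_k\setminus L_k'})$, and $|L_k|\le Ck_F^2$ by Lemma A.2. Lemma A.1(a) and the Cauchy–Schwarz inequality give
$$u'\le C\lambda k_F\|(\mathcal N+2)^{1/2}\psi_t\|\le C\lambda k_F\,u^{1/2}.$$
Thus $u(t)^{1/2}\le\sqrt2+C\lambda k_Ft$. ∎

Accordingly, we measure operators in the norm
$$\|Y\|_{\mathcal N}=\|Y(\mathcal N+2)^{-1}\|.$$
This norm is unchanged when $Y$ is multiplied on either side by a unitary commuting with $\mathcal N$, such as $e^{is\mathbb H_0}$ or $e^{is\mathbb D_B}$. If $Y$ raises $\mathcal N$ by two, then
$$\|Y+Y^*\|_{\mathcal N}\le2\|Y\|_{\mathcal N},\tag{4.1}$$
because $Y^*(\mathcal N+2)^{-1}$ is the adjoint of $Y(\mathcal N+4)^{-1}$.

Next we show that the two kinetic energies move $\Phi$ in nearly the same way.

**Proposition 4.2 (Free evolution of the coupling).** *For $s\ge0$,*
$$\big\|e^{-is\mathbb H_0}\Phi e^{is\mathbb H_0}-e^{-is\mathbb D_B}\Phi e^{is\mathbb D_B}\big\|_{\mathcal N}\le C\lambda k_F^2\rho\,s.$$

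*Proof.* Let $K$ be either $\mathbb H_0$ or $\mathbb D_B$, and set
$$X_s=\sum_{j\in J}e^{-is\epsilon_j}g_jb_j^*,\qquad Y_s=\sum_{j\in J}e^{-is\epsilon_j}g_j\big([K,b_j^*]-\epsilon_jb_j^*\big).$$
Then $X_0=X$ and $\frac{d}{ds}\big(e^{isK}X_se^{-isK}\big)=ie^{isK}Y_se^{-isK}$. Therefore
$$\|X_s-e^{-isK}Xe^{isK}\|_{\mathcal N}\le\int_0^s\|Y_\sigma\|_{\mathcal N}\,d\sigma.\tag{4.2}$$

For $K=\mathbb H_0$, Lemma A.3(a) and the disjointness of the patches show that $Y_\sigma=\sum_kg_kb^*(k,f_k)$ with $|f_k|\le Ck_FM^{-1/2}$ on $L_k$. By Lemmas A.1(a) and A.2,
$$\|Y_\sigma\|_{\mathcal N}\le C\lambda k_F^2M^{-1/2}.$$

For $K=\mathbb D_B$, we use Lemma A.3(b), the Cauchy–Schwarz inequality and $\sum_\alpha\mathcal N_{B_\alpha}^2\le\mathcal N^2$. For every $\xi$ they give
$$\|Y_\sigma\xi\|\le C\lambda k_F\sum_{\alpha=1}^M\|\mathcal N_{B_\alpha}\xi\|\le C\lambda k_FM^{1/2}\|\mathcal N\xi\|.$$

In both cases (4.2) is at most $C\lambda k_F^2\rho s$. Since $X_s$ does not depend on $K$, the triangle inequality and (4.1) finish the proof. ∎

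*Proof of Theorem 3.1.* Put $T_s=e^{is\mathbb H_0}e^{-is\mathbb D_B}$ and
$$F(s)=e^{-is(h_0+\mathbb H_0+\mathbb W)}\,T_s\,\psi_{t-s},\qquad0\le s\le t.$$
Then $F(0)=\psi_t$. Since $\mathbb H_0\Omega=\mathbb D_B\Omega=0$, we have $T_t\psi=\psi$, and so $F(t)=R^*e^{-i\mathbb Ht}R\psi$.

The operator $T_s$ commutes with $h_0$ and satisfies $T_s'=i(\mathbb H_0T_s-T_s\mathbb D_B)$. All kinetic terms therefore cancel in the derivative:
$$F'(s)=-ie^{-is(h_0+\mathbb H_0+\mathbb W)}\,(\mathbb WT_s-T_s\Phi)\,\psi_{t-s}.\tag{4.3}$$
We split
$$\mathbb WT_s-T_s\Phi=(\mathbb W-\Phi)T_s+e^{is\mathbb H_0}\big(e^{-is\mathbb H_0}\Phi e^{is\mathbb H_0}-e^{-is\mathbb D_B}\Phi e^{is\mathbb D_B}\big)e^{-is\mathbb D_B}.$$
Proposition 4.2 bounds the second term. For the first,
$$\mathbb W-\Phi=\sum_{k\in S}\big(g_kb^*(k,\mathbf 1_{L_k'})+\text{h.c.}\big)+\sum_{k\in S}g_k\,\mathrm d\Gamma(A_k).$$
Lemmas A.1 and A.2, together with $k_F^2\rho\ge1$, yield
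$$\|\mathbb W-\Phi\|_{\mathcal N}\le C\lambda\sum_{k\in S}\big(|L_k'|^{1/2}+1\big)\le C\lambda k_F(N^{-\delta}+\rho)^{1/2}.$$
Inserting these bounds and Proposition 4.1 into (4.3), we obtain
$$\|F'(s)\|\le C\lambda k_F\Big((N^{-\delta}+\rho)^{1/2}+\rho k_Fs\Big)(1+\tau)^2.$$
Integration over $[0,t]$ proves (3.2).

For the parameters in (3.3), $M$ is comparable to $k_F^{16/15}$. Hence
$$\rho\le Ck_F^{-7/15},\qquad N^{-\delta}\le Ck_F^{-2/5},\qquad \rho k_Ft=\rho\tau/\lambda\le C\tau k_F^{-1/5}.$$
This gives the first inequality in (3.3). The second follows from $\tau(1+\tau)^3\le(e^\tau-1)e^{3\tau}\le e^{4\tau}-1$. ∎

## Appendix A. Estimates for pair operators and patches

Here we prove the three elementary lemmas used above.

**Lemma A.1 (Bounds by the number operator).**

*(a) Both $\|b(k,f)\xi\|$ and $\|b^*(k,f)\xi\|$ are at most $\|f\|_2\|(\mathcal N+2)^{1/2}\xi\|$.*

*(b) If $B\subset\mathbb Z^3$ and $A$ is an operator on $\ell^2(B)$ with $\|A\|\le1$, then $\|\mathrm d\Gamma(A)\xi\|\le\|\mathcal N_B\xi\|$.*

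*Proof.* (a) Since $\|a_{p-k}\|=1$,
$$\|b(k,f)\xi\|\le\sum_p|f(p)|\,\|a_p\xi\|\le\|f\|_2\|\mathcal N^{1/2}\xi\|.$$
Taking adjoints, $b^*(k,f)$ maps the sector $\mathcal N=n$ to the sector $\mathcal N=n+2$ with norm at most $\|f\|_2\sqrt{n+2}$.

(b) The operator $\mathrm d\Gamma(A)$ preserves each sector $\mathcal N_B=n$ and acts there as a sum of $n$ copies of $A$. ∎

**Lemma A.2 (Counting pairs).** *For $k\in S$,*
$$|L_k|\le Ck_F^2,\qquad|L_k'|\le Ck_F^2(N^{-\delta}+\rho).$$

*Proof.* Every $p\in L_k$ lies in the shell and satisfies $2k\cdot p>|p|^2-|p-k|^2>0$. We claim that, for $w\ge0$,
$$\#\{p\in L_k:k\cdot p\le w\}\le Ck_F(w+1).\tag{A.1}$$
The unit cubes centered at these points lie in a slab of width $w+2$ and in the set $\{x\in\mathbb R^3:||x|-k_F|\le r+1\}$. Every planar section of this set has area at most
$$\pi\big((k_F+r+1)^2-(k_F-r-1)_+^2\big)\le Ck_F.$$
Comparing volumes proves (A.1). The choice $w=Ck_F$ gives the bound on $|L_k|$.

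Now let $p\in L_k'$. If some patch $B_\alpha$ contains both $p$ and $p-k$, then $k\cdot\omega_\alpha<N^{-\delta}$. By (P1), $k\cdot p\le Ck_F(N^{-\delta}+M^{-1/2})$. By (A.1), there are at most $Ck_F^2(N^{-\delta}+M^{-1/2})$ such points.

By (P2), all other points of $L_k'$ lie within distance $C$ of $\gamma$. This set consists of $M$ curves of length at most $Ck_FM^{-1/2}$. These points therefore number at most $CM(1+k_FM^{-1/2})\le Ck_FM^{1/2}$. ∎

**Lemma A.3 (Commutators with the kinetic energies).** *Let $j=(k,\alpha)\in J$.*

*(a) $[\mathbb H_0,b_j^*]-\epsilon_jb_j^*=b^*(k,f)$, where $f$ is supported in $L_j$ and $|f|\le Ck_FM^{-1/2}$.*

*(b) $\|([\mathbb D_B,b_j^*]-\epsilon_jb_j^*)\xi\|\le Ck_F\|\mathcal N_{B_\alpha}\xi\|$ for all $\xi$.*

*Proof.* (a) For $p\in L_j$ we have $[\mathbb H_0,a_p^*a_{p-k}^*]=(|p|^2-|p-k|^2)\,a_p^*a_{p-k}^*$. Hence $f(p)=2k\cdot(p-k_F\omega_\alpha)-|k|^2$, and (P1) gives the bound.

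(b) Pair operators of different patches commute, so only the modes $j'=(l,\alpha)\in J$ contribute. There are at most $|S|$ of them. For $p,q\in B_F^c$ and $h,h'\in B_F$, the CAR give
$$[a_{h'}a_q,\,a_p^*a_h^*]=\delta_{pq}\delta_{hh'}-\delta_{pq}\,a_h^*a_{h'}-\delta_{hh'}\,a_p^*a_q.$$
Summing over the pairs of $j$ and $j'$, we find $[b_{j'},b_j^*]=\delta_{jj'}n_j^2-Q_{j'}$, where
$$Q_{j'}=\sum_{p\in L_j\cap L_{j'}}a_{p-k}^*a_{p-l}+\sum_{h\in(L_j-k)\cap(L_{j'}-l)}a_{h+k}^*a_{h+l}.$$
The first sum involves only holes and the second only particles. So $Q_{j'}=\mathrm d\Gamma(A)$ for a matrix $A$ on $\ell^2(B_\alpha)$ with at most one nonzero entry, equal to $1$, in each row and column. Lemma A.1(b) gives $\|Q_{j'}\xi\|\le\|\mathcal N_{B_\alpha}\xi\|$.

Since the pair creation operators commute with each other,
$$[\mathbb D_B,b_j^*]-\epsilon_jb_j^*=-\sum_{j'=(l,\alpha)\in J}\epsilon_{j'}\,\big(n_{j'}^{-2}b_{j'}^*\big)\,Q_{j'}.$$
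The operator $n_{j'}^{-2}b_{j'}^*$ is an average of $n_{j'}^2$ operators $a_p^*a_{p-l}^*$, so its norm is at most one. As $0<\epsilon_{j'}\le Ck_F$, the claim follows. ∎
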